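# Eliminating spatial fixed points costs $2^{\Theta(n\log n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Duque and Iliev proved that the spatial $\mu$-calculus is exponentially more succinct than the equally expressive tangle language. The best known translation is doubly exponential. We improve both bounds and show that the optimal translation has size $2^{\Theta(n\log n)}$. We also prove their exponential gap between closure and derivative with only two variables, and show that its original exponent $1/3$ is optimal.

## 1. Introduction

### 1.1 Setting

A *derivative space* is a set with an operator $d$ on its subsets that preserves finite unions and satisfies $ddA\subseteq A\cup dA$. Examples are weakly transitive Kripke frames and topological spaces with the limit-point operator. The space is *transitive* if $ddA\subseteq dA$. The transitive spaces are the convergence spaces of [FI]. They include transitive frames, metric spaces, and topological spaces with $d$ taken to be closure.

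We interpret $\Diamond$ by $d$, and the closure modality $\Diamond^+$ by $A\mapsto A\cup dA$. Formulas are in negation normal form, and every operator comes with its dual. The size $|\varphi|$ is the number of nodes of the syntax tree, so $|\neg\varphi|=|\varphi|$.

The *tangled derivative*, the *tangled closure* and Gougeon's *tangle* (see [FP]) of $\theta_1,\dots,\theta_r$ are, respectively,
$$\nu x.\bigwedge_h\Diamond(\theta_h\wedge x),\qquad \nu x.\bigwedge_h\Diamond^+(\theta_h\wedge x),$$
$$\blacklozenge(\theta_1,\dots,\theta_r)=\nu x.\bigvee_h\Big(\Diamond^+(\theta_h\wedge x)\wedge\bigwedge_{l\ne h}\Diamond(\theta_l\wedge x)\Big).$$

*Basic* formulas use literals, constants, $\wedge,\vee,\Diamond,\Box,\Diamond^+,\Box^+$. The language $\mathcal L^{\rm all}$ adds as primitives the three tangles, the universal modality and the difference modality.

As in [FI], we consider classes of spaces containing at least one of the following, and call such classes *rich*:

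1. all finite strict partial orders;
2. all finite TC frames, meaning serial, transitive, connected frames whose successor sets are connected;
3. all ordinals below $\omega^\omega$;
4. some nonempty crowded metric space, meaning one without isolated points.

### 1.2 Previous results

Dawar and Otto [DO] showed that the tangled derivative captures the $\mu$-calculus on finite transitive frames.

Over any rich class, Fernández-Duque and Iliev [FI, Theorems 8.6 and 8.7] proved lower bounds for translations into the language with derivative, tangled derivative and universal modality. Their bounds are $2^{n/3}$ for closure formulas and $2^{n/12}$ for $\mu$-formulas. They asked for sharp bounds for the $\mu$-calculus, and whether the first gap survives with finitely many variables.

Papafilippou and Fernández-Duque [PF] proved exponential lower bounds for the $\mu$-calculus over finite partial orders and finite strict partial orders, even with a primitive reflexive modality in the target language.

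Fernández-Duque and Papafilippou [FP, Theorem 9] translated the $\mu$-calculus into the $\blacklozenge$-language over all topological spaces, with size at most $2^{(14n+1)2^{14n+6}}$. They left the optimal size open. To my knowledge, these are the best previous bounds.

### 1.3 New results

Define
$$\varphi_m=\mu x.\Big[z\vee\bigvee_{t=1}^{m+1}\big(g_t\wedge\Box(\neg f_{t-1}\vee x)\big)\vee\bigvee_{v=1}^{2m}\big(p_v\wedge\Diamond(q_v\wedge x)\big)\vee\bigvee_{t=1}^{m}\big(f_t\wedge\Diamond(h_t\wedge x)\big)\Big].$$
Let $\varphi_m^+$ be the same formula with $\Diamond^+,\Box^+$ in place of $\Diamond,\Box$. Both have size $28m+9$.

**Theorem 1.** If $\psi\in\mathcal L^{\rm all}$ is equivalent to $\varphi_m$ or to $\varphi_m^+$ over a rich class, then
$$|\psi|\ge\frac12\left(\frac{m}{128\log_2(2m+3)}\right)^{m/2}.$$

**Theorem 2.** Every $\mu$-formula of size $n$ is equivalent, over all derivative spaces, to a formula of size $2^{O(n\log n)}$ whose only modalities are $\Diamond$, $\blacklozenge$ and their duals. Over transitive spaces, the tangled derivative can be used in place of $\blacklozenge$.

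**Corollary.** The optimal worst-case size is $2^{\Theta(n\log n)}$ for each of these translations:

- from the $\mu$-calculus to the $\blacklozenge$-language, over all topological spaces;
- from the $\mu$-calculus to the tangled derivative language, over transitive frames or over any nonempty crowded metric space, such as $\mathbb R^k$;
- from the closure $\mu$-calculus to the tangled closure language, over all topological spaces;
- from the $\mu$-calculus to ordinary modal logic, over finite strict partial orders or over finite partial orders.

For the last item, note that the tangled derivative is $\bot$ on finite strict orders and $\Diamond\bigwedge_h\theta_h$ on finite partial orders. Since $x$ is guarded in $\varphi_m$, Theorem 1 also shows that explicit de Jongh–Sambin fixed points in provability logic can require size $2^{\Omega(n\log n)}$.

A *closure formula* is a basic formula without $\Diamond,\Box$.

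**Theorem 3.**

(a) Fix a rich class. Allow the target language derivative, tangled derivative, universal and difference modalities, and arbitrary Boolean connectives. For every $r\geq1$, some closure formula of size $9r+2$ in two variables has no equivalent of size below $2^r$. For $k\ge3$, some closure formula of size $3(k-1)r+2$ in $k$ variables has no equivalent of size below $2^{(k-2)r}$.

(b) Over transitive spaces, every closure formula of size $n$ has an equivalent of size $O(n2^{n/3})$ whose only modalities are $\Diamond,\Box$.

Theorem 1, like the bounds in [FI], uses linearly many variables. We do not determine the optimal translation of the $\mu$-calculus for a fixed number of variables.

### 1.4 Facts used

**(F1)** A $\mu$-formula valid on all finite irreflexive weakly transitive frames is valid on all derivative spaces [BBF].

**(F2)** Let $F$ be a finite model. If $F$ is a strict partial order, there are a model on an ordinal below $\omega^\omega$ and a surjection $f$ from it onto $F$ such that $f^{-1}$ preserves the truth sets of all $\mu$-formulas. If $F$ is a TC model, such a model and surjection exist on every nonempty crowded metric space. See [FI, Corollaries 5.3 and 5.10], which rest on work of Abashidze, Blass, and Goldblatt and Hodkinson [GH].

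**(F3)** Truth of $\mu$-formulas is characterized by the usual evaluation parity game, and parity games are positionally determined [EJ].

The lower bounds follow pairs of models through a syntax tree, as in the formula-size games of [AI, FI]. We add a subfunction count in the style of Nechiporuk [N]. The upper bound uses maximal witnesses, as do [BBF, FP], together with a form of parity progress measures [J, CF].

## 2. Reduction to finite strict orders

The *label* of a point is the set of variables true there. To *cap* a model, add two points with empty labels that are seen by all points, including themselves.

**Lemma 1.** Let $K$ be a model on a finite strict partial order. Let $\varphi$ be a $\mu$-formula whose truth values on $K$ are unchanged by capping. If $\psi\in\mathcal L^{\rm all}$ is equivalent to $\varphi$ over a rich class, then some basic formula of size at most $2|\psi|$ agrees with $\varphi$ on $K$.

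For the target language of Theorem 3(a), we similarly obtain a formula of size at most $|\psi|$ whose only modalities are $\Diamond,\Box$.

*Proof.* Let $F$ consist of two disjoint copies of $K$, capped in cases 2 and 4 of richness. The capped frame is TC. The class carries a model with a surjection $f$ onto $F$ as in (F2), where $f$ is the identity in cases 1 and 2.

Simplify $\psi$ on this model, working from the leaves. The model $F$ has an automorphism without fixed points, which swaps the two copies and the two cap points. So every nonempty truth set has at least two points. Universal and difference subformulas can therefore be replaced by constants.

A tangled derivative is also constant: it holds everywhere if there is a cap satisfying all its arguments, and nowhere otherwise. A tangled closure equals $\Diamond^+\bigwedge_h\theta_h$.

Finally, $\blacklozenge(\theta)\equiv\Diamond^+\theta$, and with at least two arguments $\blacklozenge$ equals the tangled derivative on every transitive space. Indeed, its truth set $Y$ satisfies $Y\subseteq\Diamond Y$ and $Y\subseteq\Diamond^+(\theta_h\wedge Y)$ for each $h$. Hence $Y\subseteq\Diamond(\theta_h\wedge Y)$. The converse inclusion is immediate.

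These replacements, and their duals, at most double the size. In the setting of Theorem 3(a), only replacements by constants occur. ∎

## 3. Proof of Theorem 1

### 3.1 The model

An *upset* is a set of points closed under successors. For an upset $M$, write $\ell/M$ for a new point with label $\ell$ and successor set $M$. Adding such points preserves the property of being a strict partial order.

We construct pairs of upsets $N\subseteq N^+$ in $m$ rounds. Initially,
$$N=\{\{f_0,z\}/\varnothing\},\qquad N^+=N\cup\{\{f_0\}/\varnothing\}.$$

Each round uses one index $u\in\{1,\dots,2m\}$. In round $t$, fix a set $V$ of $m$ indices not yet used. A *choice* is a pair $(u,H)$ with $u\in H\subseteq V$. Put $\ell_H=\{h_t\}\cup\{p_v:v\in H\}$, and add three layers:
$$\begin{aligned}
&a_1^u=\{g_t,q_u\}/N, && b_1^u=\{g_t,q_u\}/N^+,\\
&N_1=N^+\cup\{b_1^v:v\in V\}, && N_1^+=N_1\cup\{a_1^u\};\\[4pt]
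&a_2^{u,J}=\ell_J/N_1^+, && b_2^J=\ell_J/N_1\qquad(J\subseteq V),\\
&N_2=N_1^+\cup\{b_2^J:J\subseteq V\}\cup\{a_2^{u,J}:u\notin J\}, && N_2^+=N_2\cup\{a_2^{u,H}\};\\[4pt]
&a_3=\{f_t\}/N_2^+, && b_3=\{f_t\}/N_2,\\
&N_3=N_2^+\cup\{a_3\}, && N_3^+=N_3\cup\{b_3\}.
\end{aligned}$$
The next round starts from $(N_3,N_3^+)$. The sets $N_1^+$ and $N_2$ depend on $u$ but not on $H$. The upset
$$G=N_1\cup\{b_2^J:J\subseteq V\}$$
is independent of the choice and is always contained in $N_2$.

After round $m$, add the *final points* $\{g_{m+1}\}/N$ and $\{g_{m+1}\}/N^+$. Let $K_m$ be the finite model containing the points constructed for all sequences of choices.

Call a point *good* if it satisfies $\varphi_m$. After $t$ rounds the following hold:

- All $f_t$-points of $N$ are good, and some $f_t$-point of $N^+$ is not.
- A $q_v$-point of $N^+$ is good only if $v$ has been used.

This follows by induction from the fixed-point equation. In each round, $a_1^u$ is good and no $b_1^v$ is. Hence $a_2^{u,J}$ is good exactly when $u\in J$, and no $b_2^J$ is good. Hence $a_3$ is good and $b_3$ is not.

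In particular, $\varphi_m$ distinguishes each pair of final points. The same computation applies to $\varphi_m^+$, because no label contains both $g_t,f_{t-1}$, both $p_v,q_v$, or both $f_t,h_t$. Capping does not affect the computation.

By Lemma 1, it suffices to bound the size of a basic formula $\psi$ that distinguishes every final pair. Fix such a $\psi$.

### 3.2 Critical nodes

A *node* is an occurrence of a subformula of $\psi$. We draw the syntax tree with its root at the top. *Diamonds* are $\Diamond$- and $\Diamond^+$-nodes, and *boxes* are their duals. We call $\Diamond,\Box$ *strict* and $\Diamond^+,\Box^+$ *reflexive*.

A point *witnesses* a diamond if it satisfies the argument, and witnesses a box if it falsifies the argument. For upsets $M\subseteq M^+$, a modal node is *critical for $(M,M^+)$* if it is witnessed in $M^+$ but not in $M$, and no proper ancestor is witnessed in $M^+$. The critical nodes form an antichain.

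**Lemma 2 (descent).** Let $a,b$ have the same label, and have successor sets $M,M^+$ in either order. Suppose a node $e$ distinguishes $a$ from $b$, and no proper ancestor of $e$ is witnessed in $M^+$. Then there is a downward path from $e$ to a critical node on which every node has the same values at $a,b$ as $e$. Every modal node on it, except possibly the last, is reflexive.

*Proof.* The node $e$ is not a literal or a constant. If it is a conjunction or disjunction, one child has the same pair of values, and we continue there.

If $e$ is modal, it is not witnessed in $M$, since both points see $M$. If it is witnessed in $M^+$, it is critical and we stop. Otherwise it must be reflexive, and it agrees with its argument at both points. We continue with the argument. ∎

Initially there are at most $|\psi|$ critical nodes. After any $m$ rounds there is at least one, by descent from the root at the final pair. Theorem 1 therefore follows from the next lemma.

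**Lemma 3.** Put $\varepsilon=4\log_2(2m+3)/m$. If $c$ nodes are critical for $(N,N^+)$, then for some choice at most $c\sqrt{32\varepsilon}$ nodes are critical for $(N_3,N_3^+)$.

*Proof.* Call the $c$ old critical nodes *sources*. The *skeleton* consists of the sources and their ancestors. The *weight* of a node is the number of sources in its subtree.

Partition the skeleton into *segments* by grouping nodes whose subtrees contain the same sources. There are at most $2c$ segments. Each is a path whose lowest node is either a source or a binary node with both children in the skeleton. Every other node of a segment has exactly one child in the skeleton. Its other child, if any, is a *side node*.

**Step 1. At points created in this round, the value of a side node depends only on the label.**

We prove this by induction for every node $e$ of weight zero that has no proper ancestor witnessed in $N^+$. Only the modal case needs an argument.

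If $e$ is witnessed in $N^+$, then it is witnessed in $N$, since it is not a source. All new points see $N$, so its value on them is constant.

Otherwise only new points can be relevant witnesses. By induction, whether a new point is a witness depends only on its label. The set of labels of new points seen from a given new point depends only on its layer, which its label determines. This proves the claim.

**Step 2. Each new critical box has a diamond below it that is critical in layer 2.**

Fix a choice $(u,H)$ and a box $j$ critical for $(N_3,N_3^+)$. Its argument is true at $a_3$ and false at $b_3$. Descent gives a path from that argument to a node $y$ critical for $(N_2,N_2^+)$. Since $y$ is true at $a_3$, which sees a witness for it, $y$ is a diamond. Fix such a $y$ for each $j$, and call it a *relay* for $(u,H)$. Distinct critical boxes have distinct relays.

The argument of $y$ is true at $a_2^{u,H}$ and false at $b_2^H$. Descent leads to a diamond critical for $(N_1,N_1^+)$. Its argument is true at $a_1^u$ and false at $b_1^u$, so a further descent leads to a source. Thus $y$ is in the skeleton.

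Each node strictly below $y$ on this path is true somewhere in $N_2^+$ and false somewhere in $G$. The path passes through all lower nodes of the segment of $y$. Consequently:

> $(*)$ Below $y$ in its segment, every diamond is witnessed in $N_2^+$, and every box is witnessed in $G$.

**Step 3. One fixed node accounts for all relays in a segment.**

Let $P$ be a segment that contains a relay for some choice. Let $y_P$ be the lowest such relay over all choices, and fix a choice $(u',H')$ for which it is a relay. We claim:

> If $P$ contains a relay $y$ for $(u,H)$, then $y_P$ is witnessed in $N_2^+$ but not in $N_2$, where these sets are formed for $(u,H)$.

This is clear if $y=y_P$, so suppose $y$ is above $y_P$. By $(*)$, $y_P$ is witnessed in $N_2^+$. There is no box between $y$ and $y_P$: by $(*)$ it would be witnessed in $G$, contradicting the criticality of $y_P$ for the choice $(u',H')$.

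The descent path that makes $y_P$ a relay for $(u',H')$ starts at the argument of a box. It therefore contains the entire path from $y$ to $y_P$. So all modal nodes on the latter path, except possibly $y_P$, are reflexive diamonds. Also, the side node of every conjunction on it is true at the point $a_3$ for $(u',H')$. By Step 1, these side nodes are true at the point $b_3$ for $(u,H)$.

If $y_P$ were witnessed in $N_2$, it would be true at this $b_3$. Truth would then propagate up the path to $y$. But $y$ is false at $b_3$. This proves the claim.

**Step 4. For a uniformly random choice, a segment of weight $k$ contains a relay with probability at most $k\varepsilon$.**

Let $\theta$ be the argument of $y_P$. For every $H\subseteq V$, put
$$Y_H=\{u\in V:a_2^{u,H}\models\theta\}.$$
We first show that there are at most $(2m+3)^{2k}$ distinct sets $Y_H$.

The skeleton inside $\theta$ splits into at most $2k$ segments. Evaluate one of them at $a_2^{u,H}$. Call a node *$u$-blocked* if it is modal and is either strict or witnessed in $N_1^+$. Its value is determined by $u$. Sources are always $u$-blocked.

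Call a node *$H$-blocked* if it is a conjunction with a false side node or a disjunction with a true side node. By Step 1, this status and the resulting value are determined by $H$.

An unblocked node with one skeleton child takes the value of that child. So the top of the segment takes the value of its highest blocked node. If no node is blocked, it takes the conjunction or disjunction of the two segments immediately below.

For each $u$, mark the highest $u$-blocked node, if there is one. This gives at most $m$ marks, independent of $H$. To evaluate the segment for all $u$, we need only the following information about $H$: whether an $H$-blocked node exists, the value of the highest one, and how many marks lie above it. There are at most $1+2(m+1)$ possibilities. Multiplying over the segments gives the bound.

Now let $V'$ be the set of $u$ for which $y_P$ is not witnessed in $N_2$, and put $X_H=Y_H\cap V'$. If $u\notin H$, then $a_2^{u,H}\in N_2$. Hence $X_H\subseteq H$.

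Choose $H\subseteq V$ uniformly. Summing over the possible values $X$ of $X_H$,
$$\mathbb E\,2^{|X_H|}\le\sum_X2^{|X|}\Pr[X\subseteq H]\le(2m+3)^{2k}.$$
By Jensen's inequality, $\mathbb E|X_H|\le2k\log_2(2m+3)$.

By Step 3, $P$ contains a relay for $(u,H)$ only if $u\in X_H$. There are $m2^{m-1}$ choices, so this has probability $2\,\mathbb E|X_H|/m\le k\varepsilon$.

**Step 5. Counting.**

Put $L=(2\varepsilon)^{-1/2}$. The relays for one choice form an antichain. They therefore lie in distinct segments, and at most $c/L$ of them have weight greater than $L$. By Step 4, the expected number of critical boxes is at most
$$c/L+2cL\varepsilon=2c\sqrt{2\varepsilon}.$$

Passing to $\neg\psi$ exchanges boxes and diamonds and preserves witnesses and criticality. So the same bound holds for critical diamonds. The expected total is at most $c\sqrt{32\varepsilon}$. ∎

## 4. Proof of Theorem 2

Fix a $\mu$-formula $\varphi$ of size $n\ge2$. Closure modalities can be removed at linear cost using $\Diamond^+\theta\equiv\mu y.(\theta\vee\Diamond y)$, so assume there are none. Labels are now subsets of the free variables of $\varphi$. We identify each set of labels with a propositional formula defining it, of size at most $\beta=2^{O(n)}$.

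By (F1), it suffices to work on finite irreflexive weakly transitive frames. Such a frame is a preorder $\le$ in which $w$ sees exactly the points $v\ge w$ with $v\ne w$. Its *clusters* are the equivalence classes of the preorder. Write $v>w$ if $v\ge w$ and $w\not\ge v$.

The evaluation game has positions $(e,w)$, where $e$ is a node of $\varphi$. Priorities depend only on $e$ and are $O(n)$. The largest priority seen infinitely often decides an infinite play.

Let $I$ be the set of modal nodes. The verifier *owns* the diamonds and the refuter owns the boxes. A point $w$ *witnesses* $j\in I$ if the owner of $j$ wins $(\arg j,w)$, where $\arg j$ is the child of $j$. Define
$$S_w\subseteq D_w\subseteq T_w\subseteq I$$
to be the sets of nodes with a witness $v>w$, with a witness seen by $w$, and with a witness $v\ge w$, respectively. The sets $S_w$ and $T_w$ depend only on the cluster of $w$. The owner of $j$ wins $(j,w)$ exactly when $j\in D_w$.

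Winners do not change if we make positions terminal with their true winners, or delete moves that lose for the mover. In particular, the truth of $\varphi$ at $w$ is determined by the label of $w$ and by $D_w$.

We will define $D_w$ by recursion on subsets of $I$. A step that adds $k$ nodes will multiply the size by $n^{O(k)}$.

### 4.1 Games on one cluster

Fix $S\subsetneq U\subseteq I$, and put $K=U\setminus S$ and $k=|K|$. For a finite nonempty set $C$ of labelled points, let $\mathcal G_{S,U}(C)$ be the evaluation game with these rules at a modal position $(j,w)$:

- If $j\in S$, its owner wins.
- If $j\notin U$, its owner loses.
- If $j\in K$, its owner moves to $(\arg j,v)$ for some $v\in C\setminus\{w\}$, and loses if there is none.

By the observation above, this game has the same winners as the actual evaluation game in each of two cases:

- **(A)** $C$ is a cluster whose points satisfy $S_w=S$ and $T_w\subseteq U$.
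- **(B)** $C$ is a subset of a cluster, and $D_w=S$ for all $w\in C$.

A *pattern* is a list $\mathbf B=(B_0;B_1,\dots,B_r)$ of sets of labels, with $r\ge1$, such that:

- **(P1)** Any two of $B_1,\dots,B_r$ are equal or disjoint, and none is listed more than twice.
- **(P2)** Each $B_h$ with $h\geq1$ is either contained in $B_0$, or disjoint from $B_0$ and listed once.

The pair $(C,w)$ *matches* $\mathbf B$ if there are distinct points $w_1=w,w_2,\dots,w_r$ in $C$ with labels in $B_1,\dots,B_r$, and all remaining points have labels in $B_0$.

**Lemma 4.** For each $i\in K$ there is a family $\mathcal P_{S,U,i}$ of $n^{O(k)}$ patterns, each with $r\le4k+2$, such that $w$ witnesses $i$ in $\mathcal G_{S,U}(C)$ exactly when $(C,w)$ matches one of them.

We first give the version of progress measures that the proof needs. A *ranking* of a finite set is a linear order in which each gap between consecutive elements carries an odd number $\ge-1$. Let $\delta(x,y)$ be the largest number on a gap between $x$ and $y$, with $\delta(x,x)=-1$. For $d\geq0$, define
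$$x\to_d y\iff\begin{cases}x<y\text{ and }\delta(x,y)\ge d,&d\text{ odd},\\ x\le y\text{ or }\delta(x,y)<d,&d\text{ even}.\end{cases}$$
A ranking restricts to any subset with the same $\delta$. It has the following properties.

**(R1)** If $x'\le x\to_d y\le y'$, then $x'\to_d y'$. This is immediate from the definition.

**(R2)** On any infinite path of such arrows, the largest index $d$ occurring infinitely often is even. Suppose it is odd. Eventually no step crosses backwards a gap numbered at least $d$, whereas every $d$-step crosses such a gap forwards. This is impossible in a finite order.

**(R3)** Suppose the edges of a finite directed graph carry priorities, and the largest priority on every cycle is even. Then there is a ranking in which each edge from $x$ to $y$ of priority $d$ satisfies $x\to_d y$. Its gap numbers exceed the largest priority by at most one.

To prove (R3), consider the odd $d$ from $-1$ up to the least odd upper bound on the priorities. Let $\sim_d$ be mutual reachability by edges of priority at most $d$. Working downwards in $d$, sort the $\sim_d$-classes topologically with respect to these edges, inside each class of the preceding level. Number each gap by the largest $d$ for which $\sim_d$ separates its endpoints. Every edge of priority $d\le\delta(x,y)$ now goes forwards. An edge of odd priority $d$ has $x\not\sim_d y$ by the cycle condition, so $\delta(x,y)\ge d$. This proves (R3).

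*Proof of Lemma 4.* One pattern $(\varnothing;B_1)$ handles all singletons $C$. So suppose $|C|\ge2$ and $w$ witnesses $i$. We construct a pattern matched by $(C,w)$, show that all its matches witness $i$, and count the patterns that can arise.

*Ranking a strategy.* Let $A$ be the set of labels occurring in $C$. Call a label *multiple* if it occurs at least twice. For $a,b\in A$, put $aRb$ if $a\ne b$ or $a$ is multiple. The game on $A$ in which modal moves follow $R$ is bisimilar to the game on $C$, so it has the same winners.

Let $\Pi$ be the owner of $i$. Shift priorities, if necessary, so that $\Pi$ wins with even priorities. Fix a positional strategy $\sigma$ that wins on the whole winning region of $\Pi$.

A *local play* runs at one label until it reaches a node of $K$, where it *exits*. It may also terminate, or continue forever, without exiting.

Let $X$ be the set of $(j,a)\in K\times A$ such that $\Pi$ wins $(\arg j,a)$. Draw an edge of priority $d$ from $(j,a)\in X$ to $(l,b)$ if a $\sigma$-play from $(\arg j,a)$ first exits at $l$, with largest priority $d$ so far, and then moves to $(\arg l,b)$. Then $(l,b)\in X$, and every cycle has even maximum. Rank $X$ by (R3). Extend its order to $K\times A$ by putting the pairs outside $X$ first.

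*Roles and keys.* For $j\in K$, say that its owner prefers labels $a$ with later $(j,a)$ if the owner is $\Pi$, and with earlier $(j,a)$ otherwise. Let $a_j$ be the most preferred label, and $a_j^*$ the most preferred $R$-successor of $a_j$. Thus $a_j^*=a_j$ exactly when $a_j$ is multiple.

The *special* labels are the label $a_w$ of $w$ and all the $a_j,a_j^*$. A *role* is a special label or the symbol $0$. The role of $a\in A$ is $a$ if it is special, and $0$ otherwise. For a role $\rho$, put
$$\operatorname{next}(j,\rho)=\begin{cases}a_j^*,&\rho=a_j,\\a_j,&\text{otherwise}.\end{cases}$$
This is the most preferred $R$-successor of any label of role $\rho$.

The *keys* are those pairs among $(i,a_w)$, $(j,a_j)$ and $(j,a_j^*)$ that lie in $X$. A role $\rho$ *answers* a key $(j,a)$ in either of these cases:

- $\rho=a$;
- the opponent of $\Pi$ owns $j$, and $a=a_j$ or $\rho\ne a_j$.

If the role of $b\in A$ answers $(j,a)$, then $(j,b)\ge(j,a)$. In particular, $(j,b)\in X$.

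Let $Z_\rho$ be the set of all labels $b$, not necessarily in $A$, with the following property. For each key $x=(j,a)$ answered by $\rho$, player $\Pi$ has a local strategy from $\arg j$ at $b$ under which every play does one of two things:

- it is won by $\Pi$ without exiting; or
- it exits at some $l$ with largest priority $d$, where $y=(l,\operatorname{next}(l,\rho))$ is a key and $x\to_d y$.

Every $b\in A$ of role $\rho$ belongs to $Z_\rho$. To see this, follow $\sigma$. At an exit owned by the opponent, the graph has an edge from $(j,b)$ to $y$. At an exit owned by $\Pi$, it has an edge to some $y'\le y$. In both cases $y\in X$, and (R1) gives $x\to_d y$.

Also, $Z_\rho\subseteq Z_0$ whenever $\rho$ is multiple. Such a role has the same next labels as $0$, and answers every key that $0$ answers.

*Soundness.* Suppose the points of another labelled set $C'$ are assigned roles. Assume that each multiple special role is used exactly twice, each other special role is used exactly once, and each point of role $\rho$ has its label in $Z_\rho$. We claim that every point of role $a_w$ witnesses $i$ in $\mathcal G_{S,U}(C')$.

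Player $\Pi$ maintains a position $(\arg j,v)$ and a key $(j,\cdot)$ answered by the role $\rho$ of $v$. The initial key is $(i,a_w)$. She follows the corresponding local strategy. At an exit $l$, the new key is $(l,a)$, where $a=\operatorname{next}(l,\rho)$.

If she owns $l$, she moves to another point of role $a$. One exists, since $a=\rho$ only if $\rho$ is multiple.

If the opponent owns $l$ and $a=a_l$, every role answers the new key. If the opponent owns $l$ and $a\ne a_l$, then $v$ is the only point of role $a_l$, and every other role answers the new key.

So the invariant is maintained. Player $\Pi$ wins plays with finitely many exits by the local strategies, and all other plays by (R2).

*The pattern.* Choose a decision tree on the propositional variables that separates the special labels and has one leaf for each. For a special label $a$, let $B^a$ consist of the $b\in Z_a$ that reach the same leaf as $a$ and satisfy $b\in Z_0\Leftrightarrow a\in Z_0$.

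Take $B_0=Z_0$. List each $B^a$ twice if $a$ is multiple and once otherwise, starting with $B^{a_w}$. This satisfies (P1) and (P2), and $(C,w)$ matches it. Every match gives a role assignment as in the soundness argument, and therefore witnesses $i$.

*Counting.* Number the at most $2k+1$ special labels, starting with $a_w$. The pattern is determined by the following data, without knowledge of the special labels themselves:

- the numbers assigned to each $a_j$ and $a_j^*$;
- which special labels are multiple, and which lie in $Z_0$;
- the keys and the ranking restricted to them;
- the decision tree, with numbered leaves.

Since $k\le n$, these data take $O(k\log n)$ bits. ∎

### 4.2 The translation

**Lemma 5.** Suppose any two of $\theta_1,\dots,\theta_r$ are identical or mutually exclusive, and none is listed more than twice. Then $\blacklozenge(\theta_1,\dots,\theta_r)$ holds at $w$ exactly when some cluster $C\ge w$ contains distinct points $w_h\models\theta_h$.

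*Proof.* Given such a cluster, $\{v:v\le C\}$ is a post-fixed point of the defining operator.

Conversely, let $Y$ be the truth set, suppose $w\in Y$, and take a maximal cluster $C\ge w$ meeting $Y$. Each $\theta_h$ is realized in $C\cap Y$. If $\theta_h$ is listed twice, consider a point of $C\cap Y$ realizing it. At least one of the two occurrences is required under a strict diamond there, which gives a second realization in $C$. ∎

We define formulas $W_{U,S,i}$, for $S\subsetneq U\subseteq I$ and $i\in U\setminus S$, by recursion on $|U|+|S|$. In the definition, $\Diamond^+$, $\Box^+$ and one-argument $\blacklozenge$ are abbreviations written out with $\Diamond,\Box$. The formulas $E$ and $M_{\mathbf B}$ depend on $U,S$.
$$\Delta_{U,i}=\Diamond\bigvee_{S\subseteq U\setminus\{i\}}W_{U,S,i},\qquad \gamma_S=\bigwedge_{j\in S}\Delta_{S,j},$$
$$E=\bigvee_{j\in U\setminus S}\ \bigvee_{\mathbf B\in\mathcal P_{S,U,j}}\blacklozenge(B_1\wedge\gamma_S,\dots,B_r\wedge\gamma_S),$$
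$$M_{\mathbf B}=\blacklozenge(B_1\wedge E,\dots,B_r\wedge E)\wedge\Big(B_0\vee\bigvee_{h=1}^r\big(B_h\wedge\neg\Diamond(B_h\wedge E)\big)\Big),$$
$$W_{U,S,i}=\Big(\bigwedge_{S'\subsetneq S,\ j\in U\setminus S}\neg\Diamond^+W_{U,S',j}\Big)\wedge E\wedge\bigvee_{\mathbf B\in\mathcal P_{S,U,i}}\big(B_1\wedge\Box^+(\neg E\vee M_{\mathbf B})\big).$$

Call $w$ an *$(S,i)$-point* if $S_w=S$, $i\notin S$, and $w$ witnesses $i$. Every maximal witness $v$ of $i$ is an $(S_v,i)$-point.

**Lemma 6.** Suppose $T_w\subseteq U$.

1. If $w$ is an $(S,i)$-point, then $w\models W_{U,S,i}$.
2. If $w\models W_{U,S,i}$, then $w$ or some $v>w$ is an $(S,i)$-point.

Consequently, for $i\in U$, we have $w\models\Delta_{U,i}$ exactly when $i\in D_w$.

*Proof.* The consequence follows from 1 and 2, because a point that sees a witness also sees a maximal witness. We prove 1 and 2 by induction on $|U|+|S|$.

Call $v$ *safe* if $T_v\subseteq U$ and there is no $(S',j)$-point $v'\ge v$ with $S'\subsetneq S$ and $j\in U\setminus S$. Safe points form an upset. By induction, the first conjunct of $W_{U,S,i}$ holds at $w$ exactly when $w$ is safe. If $S_w=S$, then $w$ is safe.

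Call a cluster a *boundary cluster* if it is maximal among those whose points satisfy $T_v\not\subseteq S$. Its points have $S_v\subseteq S$, and it contains a witness of a node outside $S$. If the cluster is safe, it follows that $S_v=S$, so (A) applies to it.

*Claim: a safe point $v$ satisfies $E$ exactly when $T_v\not\subseteq S$.*

Suppose $T_v\not\subseteq S$, and take a boundary cluster $C\ge v$. Each $j\in S$ has a maximal witness $v'>C$, and $T_{v'}\subseteq S$. By induction, $v'\models W_{S,S_{v'},j}$. Thus $\gamma_S$ holds throughout $C$. Some point of $C$ witnesses a node of $U\setminus S$. Now (A) and Lemmas 4 and 5 give $v\models E$.

Conversely, suppose $v\models E$ and $T_v\subseteq S$. By Lemma 5, some cluster $C\geq v$ contains distinct points $w_h\models B_h\wedge\gamma_S$, where $\mathbf B\in\mathcal P_{S,U,j}$ and $j\notin S$. Since $T_{w_h}\subseteq S$, induction gives $D_{w_h}=S$. The set $\{w_1,\dots,w_r\}$, pointed at $w_1$, matches $\mathbf B$. By Lemma 4 and (B), $w_1$ witnesses $j$ in the actual model. This contradicts $T_v\subseteq S$ and proves the claim.

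Now let $C$ be a safe boundary cluster. By the claim, the points $v\ge C$ satisfying $E$ are exactly those of $C$. Hence $M_{\mathbf B}$ holds throughout $C$ exactly when both of the following hold:

- $C$ contains distinct representatives of $B_1,\dots,B_r$.
- Each point of $C$ has its label in $B_0$, or is the only point of $C$ with label in some $B_h$.

By (P1) and (P2), this is equivalent to $(C,v)$ matching $\mathbf B$ for some $v$. In that case $(C,v)$ matches for every $v\in C$ with label in $B_1$, since we can choose $v$ as the first representative.

For 1, an $(S,i)$-point lies in a safe boundary cluster. Fact (A) and Lemma 4 supply a matching pattern, so all three conjuncts of $W_{U,S,i}$ hold.

For 2, the point $w$ is safe and $T_w\not\subseteq S$. Take a boundary cluster $C\ge w$. For some $\mathbf B\in\mathcal P_{S,U,i}$, we have $w\models B_1$, and $M_{\mathbf B}$ holds throughout $C$. So $(C,v)$ matches $\mathbf B$ for some $v$, and we may take $v=w$ if $w\in C$. By Lemma 4 and (A), $v$ is an $(S,i)$-point. ∎

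For $D\subseteq I$, let $\alpha_D$ define the labels at which $\varphi$ is true when $D_w=D$. Lemma 6 gives
$$\varphi\equiv\bigvee_{D\subseteq I}\Big(\alpha_D\wedge\bigwedge_{i\in D}\Delta_{I,i}\wedge\bigwedge_{i\in I\setminus D}\neg\Delta_{I,i}\Big).\tag{1}$$

### 4.3 Size

Let $g(u,s)$ be the largest size of $W_{U,S,i}$ with $|U|=u$ and $|S|=s$. A set of size $s$ has at most $n^{s-t}$ subsets of size $t$. Together with Lemma 4 and the definitions, this gives, for some $\kappa=n^{O(1)}$,
$$g(u,s)\le\sum_{t<s}\kappa^{s-t}g(u,t)+\kappa^{u-s}\Big(\beta+\sum_{t<s}\kappa^{s-t}g(s,t)\Big).$$

Put $\Lambda=4\kappa$. We show by induction that $g(u,s)\le\beta\Lambda^{u+s}$. The first sum is at most $\beta\Lambda^{u+s}/3$. The bracket is at most $\frac43\beta\Lambda^{2s}$, and $\kappa^{u-s}\le\Lambda^{u-s}/4$. The total is therefore at most $\frac23\beta\Lambda^{u+s}$.

Thus (1) has size $2^{O(n)}\beta\Lambda^{2n}=2^{O(n\log n)}$. Every remaining $\blacklozenge$ has at least two arguments. As shown in Lemma 1, it equals the tangled derivative on transitive spaces. This proves Theorem 2. ∎

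## 5. Proof of Theorem 3

### Part (a)

We generalize the construction of [FI]. Let $\lambda_0,\dots,\lambda_n$ be literals, with $\lambda_0$ positive and $\lambda_1\ne\lambda_0$. Put
$$\chi_0=\Diamond^+\lambda_0,\qquad \chi_s=\Diamond^+(\lambda_s\wedge\chi_{s-1}).$$
Then $|\chi_n|=3n+2$, and $\chi_{s+1}$ implies $\chi_s$.

A pair $t<s$ is a *tile* if some label $\ell_{t,s}$ satisfies $\lambda_{t+1},\dots,\lambda_s$, falsifies $\lambda_t$, and falsifies $\lambda_{s+1}$ when $s<n$. A *tiling* $\pi$ of length $|\pi|=s$ is a sequence $0=t_0<\dots<t_l=s$ whose consecutive pairs are tiles. We show that the number of tilings of length $n$ is a lower bound on the size of any equivalent of $\chi_n$ in the target language.

Create two points $a_\pi,b_\pi$ for each tiling, and put
$$N_t=\{a_\sigma:|\sigma|<t\}\cup\{b_\sigma:|\sigma|\le t\}.$$
For the tiling of length zero, neither point has successors. Its $a$-point satisfies $\lambda_0\wedge\neg\lambda_1$, and its $b$-point falsifies $\lambda_0$. If $\pi$ extends $\rho$ by the tile $(t,s)$, put
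$$a_\pi=\ell_{t,s}/(N_t\cup\{a_\rho\}),\qquad b_\pi=\ell_{t,s}/N_t.$$
This is a finite strict partial order.

We claim that, for $s=|\pi|$, the point $a_\pi$ satisfies $\chi_s$ but not $\chi_{s+1}$ (when defined), and $b_\pi$ falsifies $\chi_s$. This is clear for $s=0$. In the inductive step, all of $N_t$ falsifies $\chi_t$. So does $b_\pi$, since it falsifies $\lambda_t$. The point $a_\pi$ inherits $\chi_t$ from $a_\rho$, and its label then gives $\chi_s$. It falsifies $\lambda_{s+1}$, and none of its successors satisfies $\chi_{s+1}$. This proves the claim.

A cap falsifies every $\chi_s$, so Lemma 1 applies. It remains to prove the following statement:

> If $\theta$ uses only $\Diamond,\Box$ and Boolean connectives, and distinguishes $a_\pi$ from $b_\pi$ for every $\pi$ in a set $\Sigma$ of tilings of equal length, then $\theta$ has at least $|\Sigma|$ leaves.

We use induction on $\theta$, and may assume $|\Sigma|\ge2$. Then $a_\pi$ and $b_\pi$ have equal labels, so $\theta$ is not a literal or a constant. If its main connective is Boolean, each pair is distinguished by some argument, and we add the inductive bounds.

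Suppose $\theta=\Diamond\theta'$. For each $\pi\in\Sigma$ with predecessor $\rho$, the formula $\theta'$ is true at $a_\rho$ and false throughout $N_{|\rho|}$, which contains $b_\rho$. All the predecessors have equal length, since $|\rho|<|\rho'|$ would give $a_\rho\in N_{|\rho'|}$. They are also distinct, so the induction hypothesis applies. The case of $\Box$ is dual.

For two variables, take $\lambda_0=p$, followed by $r$ blocks that alternate between $(\neg p,q,\neg p)$ and $(p,q,p)$. Each block $(\lambda,q,\lambda)$ can be covered in two ways:

- by one tile, with label $\lambda\wedge q$;
- by three tiles, with labels $\lambda\wedge\neg q$, $\ \neg\lambda\wedge q$ and $\lambda\wedge\neg q$.

This gives at least $2^r$ tilings, and $|\chi_{3r}|=9r+2$.

For $k\geq3$ variables, take $\lambda_s=p_{s\bmod k}$ and $n=(k-1)r$. Every pair with $0<s-t\le k-1$ is a tile. Each of the $r$ consecutive blocks of length $k-1$ therefore has $2^{k-2}$ tilings, giving at least $2^{(k-2)r}$ in total.

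### Part (b)

By the finite model property of K4, it suffices to work on finite transitive frames. First collapse consecutive identical closure modalities.

The formulas $\Diamond^+\Box^+\theta$ and $\Box^+\Diamond^+\theta$ depend only on the values of $\theta$ in maximal clusters. Such a cluster is either an irreflexive singleton or consists of reflexive points. On maximal clusters, $\theta$ therefore agrees with
$$(\Box\bot\wedge\theta^0)\vee(\Diamond\top\wedge\theta^1),$$
where $\theta^0$ erases all modalities and $\theta^1$ replaces them by $\Diamond,\Box$. Make this replacement under each topmost pair of adjacent opposite modalities. The resulting formula has size $O(n)$.

Suppose a branch now contains $d$ closure modalities. Each of them, except possibly the last two, is immediately followed by a binary connective with an argument off the branch. Counting these nodes in the original formula gives $3(d-2)\le n$.

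Finally, expand $\Diamond^+\theta$ as $\theta\vee\Diamond\theta$, and dually for $\Box^+$. Each node is copied at most $2^{n/3+2}$ times, so the result has size $O(n2^{n/3})$. ∎

## References

- **[AI]** M. Adler and N. Immerman. An $n!$ lower bound on formula size. *ACM Transactions on Computational Logic* 4 (2003).
- **[BBF]** A. Baltag, N. Bezhanishvili and D. Fernández-Duque. The topological mu-calculus: completeness and decidability. LICS 2021. arXiv:2105.08231.
- **[CF]** T. Colcombet and N. Fijalkow. Universal graphs and good for games automata: new tools for infinite duration games. FoSSaCS 2019.
- **[DO]** A. Dawar and M. Otto. Modal characterisation theorems over special classes of frames. *Annals of Pure and Applied Logic* 161 (2009).
- **[EJ]** E. A. Emerson and C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
- **[FI]** D. Fernández-Duque and P. Iliev. Succinctness in subsystems of the spatial $\mu$-calculus. arXiv:1708.03770.
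- **[FP]** D. Fernández-Duque and K. Papafilippou. The universal tangle for spatial reasoning. arXiv:2304.03339.
- **[GH]** R. Goldblatt and I. Hodkinson. Spatial logic of modal mu-calculus and tangled closure operators. arXiv:1603.01766.
- **[J]** M. Jurdziński. Small progress measures for solving parity games. STACS 2000.
- **[N]** E. I. Nechiporuk. On a Boolean function. *Doklady Akademii Nauk SSSR* 169 (1966).
- **[PF]** K. Papafilippou and D. Fernández-Duque. Exponential lower bounds on definable fixed points. CSL 2025, LIPIcs 326, 25:1–25:19.
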